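# A short proof that minimum DAG compression is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudigiewitsch, Tantau and Winkler proved that it is NP-complete to decide whether a graph has a DAG compression of a given size. We prove this by one counting argument. From a graph H with n vertices, m edges and vertex cover number τ(H), we build a graph whose smallest DAG compression has size exactly 2(n+m) + τ(H). A vertex cover can be read off from any compression, so no normal form for optimal compressions is needed.

## 1. Introduction

A *DAG compression* of a directed graph G, introduced by Bannach, Marwitz and Tantau [2], is a triple (V, A, E) with two properties.

- (V, A) is a directed acyclic graph whose sinks are exactly the vertices of G. We call the elements of V *nodes* and those of A *arcs*. The *cluster* C(p) of a node p is the nonempty set of sinks reachable from p.
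- E ⊆ V × V is a set of *compression edges*, and the edge set of G is the union of the products C(p) × C(q) over all (p,q) ∈ E.

The *size* of the compression is |A| + |E|, and opt(G) is the minimum size. MIN-DAG-COMPRESSION asks, given G and k, whether opt(G) ≤ k.

**Theorem 1.** MIN-DAG-COMPRESSION is NP-complete, even for directed bipartite graphs of out-degree at most 3.

### Previous work

Bannach et al. [2] showed that minimizing |E| alone is NP-hard and left the case of |A| + |E| open. Chudigiewitsch, Tantau and Winkler [3] settled it: their main theorem is Theorem 1 without the degree bound.

Their proof, the only one I know of, reduces from SET COVER. Three exchange lemmas bring optimal compressions into a normal form. A fourth lemma bounds how the optimum changes when a set is added to the set system. The set system is then closed under initial segments, and its optimum is computed by induction.

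There is related work on circuits. Garey and Johnson [5, Section 3.2.2] reduce VERTEX COVER to ENSEMBLE COMPUTATION, the problem of building given sets with the fewest binary disjoint unions. They turn each edge {u,v} into the set {u,v,z}, and we borrow this gadget. Find et al. [4, Section 2] remark, without giving details, that NP-hardness of minimizing OR-circuits follows from that result. Viewing a compression as a reachability network is also a known idea, which underlies the switching graph of [2].

### What is new

The contribution is a simpler proof. It reduces directly from VERTEX COVER, whose NP-hardness [6] is the only outside result it uses. It needs no twins, no exchange arguments and no induction over instances.

The Garey–Johnson gadget alone gives the wrong prices when size is |A| + |E|. A shared pair {u,z} costs two arcs, while an edge left uncovered costs only one extra unit. We therefore also demand the set {u,z} for every vertex u. This lowers the net price of a shared pair to one, and a direct count then gives the optimum exactly.

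Section 2 is the entire proof. Section 3 records by-products, including hardness of approximation and the two update theorems of [3].

## 2. The proof

### The reduction

Let H be a simple undirected graph with n vertices and m edges. Let 𝒮 be the family of its n singletons {u} and its m edges {u,v}. Take a new element z. The graph G_H has vertex set X ∪ Y, where

$$X=\{x_S : S\in\mathcal S\},\qquad Y=V(H)\cup\{z\},$$

and it has an edge from x_S to each element of S ∪ {z}. We write x_u for the vertex belonging to the singleton {u}.

**Proposition 2.** opt(G_H) = 2|𝒮| + τ(H).

### Upper bound

Let T be a vertex cover of H. Start with no arcs and with the edges of G_H as compression edges. For each u ∈ T, add a node c_u with arcs to u and z. For each S ∈ 𝒮 that meets T, choose u ∈ S ∩ T and replace (x_S, u) and (x_S, z) by the single compression edge (x_S, c_u).

Every x_S now has two compression edges, except that x_u has only one when u ∈ T. There are 2|T| arcs, so the size is 2|𝒮| − |T| + 2|T| = 2|𝒮| + |T|.

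### Lower bound

Take any compression of G_H.

**Orient it from X to Y.** Call a node *left* if its cluster lies in X, and *right* if its cluster lies in Y. Children of left nodes are left, and children of right nodes are right. Every compression edge goes from a left node to a right node, because all edges of G_H go from X to Y.

The *wires* are the reversals of the arcs between left nodes, the compression edges, and the arcs between right nodes. There are at most |A| + |E| of them. They form an acyclic digraph in which no wire enters X and no wire leaves Y. A path of wires from x ∈ X to y ∈ Y climbs arcs, crosses one compression edge and descends arcs. So such a path exists exactly when (x,y) is an edge of G_H.

*Label* each node with the set of vertices of Y that it reaches along wires. Thus x_S has label S ∪ {z}, and y ∈ Y has label {y}.

Suppose a node p has a label L with |L| ≥ 2. Follow wires from p through nodes labelled L for as long as possible, and call the final node p\*. The labels of the out-neighbours of p\* are proper subsets of L whose union is L. In particular, at least two wires leave p\*.

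**Count the wires.** *Charge* each wire to the set L ∖ {z}, where L is the label of its tail. Every S ∈ 𝒮 is charged at least twice, by the wires leaving (x_S)\*. Call S ∈ 𝒮 *heavy* if it is charged at least three times.

*Claim. For every edge e = {u,v} of H, one of {u}, {v} and e is heavy.*

Suppose e is not heavy. Then exactly two wires leave (x_e)\*, and no other wire is charged to e. The labels of their heads are proper subsets of {u,v,z} with union {u,v,z}. Hence one head p has a label of size two. This label is not {u,v}, since the wires leaving p would then also be charged to e. By symmetry we may assume that it is {u,z}.

Some wire enters p\* and none enters x_u, so p\* ≠ x_u. At least two wires leave p\*, at least one leaves x_u, and all of these are charged to {u}. So {u} is heavy, which proves the claim.

By the claim, choosing one vertex from each heavy set gives a vertex cover of H. Hence at least τ(H) sets are heavy, and

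$$|A|+|E|\ \ge\ 2|\mathcal S|+\tau(H).\qquad\blacksquare$$

### Proof of Theorem 1

By Proposition 2, the map (H, k) ↦ (G_H, 2(n+m) + k) is a polynomial-time reduction from VERTEX COVER. The graph G_H is directed bipartite and has out-degree at most 3.

For membership in NP, note that every graph G has a compression of size |E(G)| without arcs. Every node outside V(G) has an outgoing arc. So a minimum compression has size at most |E(G)| and at most |V(G)| + |E(G)| nodes. It can be guessed, and then checked in polynomial time by computing its clusters. ∎

## 3. By-products

Nothing in this section is needed for Theorem 1.

### Undirected graphs

In the undirected model of [3], a compression edge {p,q} represents all pairs {a,b} with a ∈ C(p) and b ∈ C(q). For the undirected graph underlying G_H, one of these two clusters must lie in X and the other in Y. Its undirected compressions therefore correspond to the compressions of G_H, with the same size. So the undirected problem is NP-complete too.

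### Approximation

**Corollary 3.** For some ε > 0, it is NP-hard to find a compression of size at most (1+ε)·opt(G).

*Proof.* For some δ > 0, it is NP-hard to approximate minimum vertex cover in cubic graphs within a factor 1+δ [1]. If H is cubic, then m = 3n/2 and τ(H) ≥ m/3 = n/2. Hence opt(G_H) = 5n + τ(H) ≤ 11τ(H).

From a compression of size s, the lower-bound proof extracts in polynomial time a vertex cover of size at most s − 5n. If s ≤ (1+ε)·opt(G_H), this cover has size at most (1+11ε)τ(H). Take ε = δ/11. ∎

### Updates

In the update problems of [3], the input is a graph G, a compression D promised to be minimum, an edge to add or delete, and a number k. The question is whether the changed graph has a compression of size at most k.

**Corollary 4** (first proved in [3]). Both update problems are NP-hard.

*Proof.* For an edge e of H, let G′ be G_H without the single edge (x_e, z). Then

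$$\operatorname{opt}(G')=2|\mathcal S|+\tau(H-e).$$

For the upper bound, keep the two remaining edges at x_e and treat the other sets as before. For the lower bound, x_e now has label e, so e is still charged at least twice. The proof of the claim applies unchanged to every other edge.

Let α denote the independence number, so that α + τ is the number of vertices. The standard reduction from satisfiability [6] shows that the following problem is NP-hard: given c ≥ 2 and a graph K with α(K) ≤ c, decide whether α(K) = c.

*Addition.* Join every vertex of K to every vertex of a new independent set I of size c. Add one edge e inside I, and call the result H. Then I is a maximum independent set of H − e. Its complement yields a minimum compression D of G′.

We have α(H) = max(α(K), c−1). So after adding (x_e, z) to G′, there is a compression no larger than D exactly when α(K) = c.

*Deletion.* Take the disjoint union of K and a new edge e. Join all its vertices to every vertex of a new independent set I of size c+1, and call the result H. Then I is a maximum independent set of H. Its complement yields a minimum compression D of G_H.

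We have α(H−e) = max(α(K)+2, c+1). So after deleting (x_e, z) from G_H, there is a compression smaller than D exactly when α(K) = c. ∎

In [3], the new compression is written with the same node set as D. Corollary 4 also holds under that requirement. For addition, the two compressions in a yes-instance already have equally many nodes. For deletion, add a further isolated edge {a,b} to H and put a into both vertex covers. Omit the node c_a from D, and store the seven edges of this component directly, at the same cost. The two compressions then have equally many nodes.
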